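\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{An exact, energy-independent and cluster-separable Salpeter equation for $N$ fermions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reduce the $N$-fermion Bethe-Salpeter equation to a single 3D equation whose hamiltonian is hermitian, independent of the energy and cluster separable. The kernel is the sum of an instantaneous part of limited strength and of a small bounded remainder, which decreases exponentially in the euclidean relative times. Negative-energy propagation is kept, and the fermion momenta are not cut off. We prove that the reduction converges, and that below a fixed energy it reproduces all the singularities of the many-time Green function. It gives the bound states with their normalized Bethe-Salpeter amplitudes, and the scattering amplitudes between clusters whenever these exist. For regularized massive boson exchange at weak coupling, this energy can be chosen anywhere below the boson production threshold. The approximations of finite order are also hermitian and cluster separable, with error bounds which do not involve the level spacings. For boson exchange we give the complete first-order energy shift in closed form.
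\end{abstract}
\tableofcontents

\section{Introduction}
The Bethe-Salpeter equation \cite{SB,GL} assigns a separate time to each particle. If the kernels are instantaneous and act between positive-energy states, the relative times can be eliminated and one is left with an ordinary hamiltonian, as in Salpeter's equation \cite{Sal}. We ask whether such a hamiltonian still exists when retardation and negative-energy propagation are included to all orders.

For three fermions, Bijtebier \cite{B1} expanded around instantaneous two-body kernels and reached one 3D equation after three successive formal expansions. This equation is intended for bound states. Its potential depends on the energy, is not manifestly hermitian, and has the right cluster limits only after a special choice of the starting kernels or a further iteration. In the first-order energy shift, the part due to the singularities of the kernels was left uncomputed. The same author then obtained a single series for any $N$, hermitian at each fixed energy and valid for scattering \cite{B3,B4}. It belongs to the family of equal-time reductions \cite{LT,KS,PW,DW,LKMP}. Its potential still depends on the energy, and it is pointed out in \cite{B3} that some of its terms are not cluster separable and that the convergence of such reduction series is unknown. Hermiticity, energy independence, cluster separability and systematic improvability are among the requirements listed in \cite{B2}.

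Energy-independent potentials have been built as formal series, by unitary transformations \cite{Ok} or by folded diagrams \cite{JB}. They have also been built for groups of quasi-degenerate levels \cite{Sh,LSH}, and, in general without hermiticity, from the equal-time wave functions \cite{Ao}. The rigorous constructions of \cite{VM,Mo} remove the energy dependence from a separated part of the spectrum, and the local theory of \cite{LMM} uses an auxiliary space. They treat one equation at a time and do not relate a system to its subsystems. In our problem the continuum runs without a gap through the inelastic threshold, and the same potentials must serve in all subsystems.

We prove that the four requirements can be met together, for any $N$, for the class of kernels defined in subsection 2.2, where the precise result is stated. We know of no earlier convergent construction of this kind for three or more particles. The kernels must be bounded, weak and of finite range in time, so that massless photon exchange is not covered. Weak means small compared with the inelastic threshold. No comparison with the binding energies or the level spacings is involved.

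The argument has two parts. In section 2 we cut the Feynman graphs at the times at which only $N$ positive-energy fermions are present. This decomposition is that of time-ordered perturbation theory, and was written for three bodies by Dulany and Wallace \cite{DW}. What we add is a bound on its sum. The exponential decay of irreducible kernels is used here in the same spirit as in constructive field theory \cite{SZ}. In section 3 we remove the energy dependence. We use an operator equation of the type considered in \cite{VM,Mo,LSH} together with a normalization condition, but impose them only below a given energy, by means of smooth functions of the unknown hamiltonian. We solve them by recursion on the number of fermions, an idea taken from relativistic quantum mechanics \cite{CP}. The last subsections deal with the first-order energy shift, the separation of clusters in space and scattering.

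\section{The energy-dependent reduction.}
\subsection{Notations.}
The fermions are labelled $1,\dots,N$. Our construction treats the labels symmetrically, so that identical fermions can be antisymmetrized at the end. We write
\begin{equation}
h_i=\vec\alpha_i\cdot\vec p_i+\beta_im_i,\qquad E_i=\sqrt{h_i^2},\qquad \Lambda_i^\pm=\frac{E_i\pm h_i}{2E_i}.
\end{equation}
We use euclidean times, count the energies from the rest masses and include the factors $\beta_i$ in the kernels. The free Feynman propagator is then
\begin{equation}
G_i^0(t)=\begin{cases}\Lambda_i^+\,e^{-(E_i-m_i)t}&t>0\quad\text{(forward line)},\\
-\Lambda_i^-\,e^{-(E_i+m_i)|t|}&t<0\quad\text{(backward line)}.\end{cases}
\end{equation}

Each set $C$ of at least two fermions has an irreducible kernel. Its outgoing and incoming times are written $a+u_i'$ and $a+u_i$ ($i\in C$), where the smallest of the $u_i',u_i$ is zero and the largest is called $\ell(u)$. The kernel thus occupies the interval $[a,a+\ell(u)]$. It enters the graphs as
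\begin{equation}
-K_C(u)\,\nu_C(du)\,da,
\end{equation}
where $\nu_C$ is a positive measure and $K_C(u)$ is a bounded operator in the spatial and Dirac variables, strongly measurable in $u$. An instantaneous potential is a point mass at $u=0$. The kernels conserve the total spatial momentum. So will all operators built from them, and statements on bound states refer to (almost) any fixed value of this momentum.

A graph for a set $A$ of fermions is a finite sequence of subsets of $A$, with a kernel for each, and with propagators joining the successive kernels on each fermion line. Sequences which differ by exchanges of adjacent disjoint subsets give the same graph, which is counted once. The Green function $G_A$ is the sum of all graphs. For two or three fermions it is the iterated form of $G=G^0-G^0KG$. For more fermions, single counting is what the counterterms of \cite{B4} ensure. We write $G_A(T;t',t)$ for outgoing times $T+t_i'$ and incoming times $-t_i$, with $T>0$ and $\min t_i'=\min t_i=0$.

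The 3D operators act in the range of $\Lambda^+=\prod_{i\in A}\Lambda_i^+$, and
\begin{equation}
S_A=\sum_{i\in A}(E_i-m_i)\ \ge 0 .
\end{equation}
The index $A$ will often be omitted. Operator-valued measures on $[0,\infty)$ will be given the norms
\begin{equation}
\|U\|_\lambda=\int e^{\lambda\tau}\,\|U(d\tau)\|,
\end{equation}
which are submultiplicative for the convolution $*$. The unit of the convolution is $\delta$. The Laplace transform is $\hat U(z)=\int e^{z\tau}U(d\tau)$, where $z=P_0-\sum m_i$ and $P_0$ is the total energy.

\subsection{Hypotheses and result.}
As in \cite{B1} we split $K=K^0+K^R$, and we allow $K^0=0$. We assume the following.

\medskip
\noindent(H1) $K^0$ consists of instantaneous hermitian potentials $V_C^0=\Lambda^+V_C^0\Lambda^+$, with $\sum_C\|V_C^0\|\le v$.

\noindent(H2) $K^R$ is hermitian in the euclidean sense: the reflection $(u_i',u_i)\to(\ell-u_i,\ell-u_i')$ preserves $\nu_C$ and changes $K_C^R$ into its adjoint.

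\noindent(H3) For some $\mu$ with $9Nv<\mu\le\min m_i$,
\begin{equation}
\sum_C\int e^{\mu\ell(u)}\,\|K_C^R(u)\|\,\nu_C(du)\ \le\ \varepsilon .\label{H3}
\end{equation}

Crossed and many-body kernels are allowed, provided their sum obeys (\ref{H3}). The basic example is the exchange of a boson of mass $M$, with a covariant Pauli-Villars regulator of mass $M'>M$:
\begin{equation}
K_{ij}(\tau)=\sum_b\varsigma_b\,\Gamma_i^b\,\Gamma_j^b\int\frac{d^3k}{(2\pi)^3}\,e^{i\vec k\cdot(\vec x_j-\vec x_i)}
\left[\frac{e^{-\omega|\tau|}}{2\omega}-\frac{e^{-\omega'|\tau|}}{2\omega'}\right].\label{obe}
\end{equation}
Here $\tau$ is the time between the two vertices, $\omega^2=\vec k^2+M^2$, $\omega'^2=\vec k^2+M'^2$, $\varsigma_b=\pm1$, and the $\Gamma_i^b$ are hermitian Dirac matrices containing the coupling constants. The bracket is positive. For $\mu<M$ and $K^0=0$, the left side of (\ref{H3}) is therefore at most
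\[
\sum_{i<j}\sum_b\|\Gamma_i^b\Gamma_j^b\|\int\frac{d^3k}{(2\pi)^3}\left[\frac1{\omega(\omega-\mu)}-\frac1{\omega'(\omega'-\mu)}\right]<\infty .
\]

\medskip
\noindent{\bf Theorem.} {\it Let $0<\theta<\mu-9Nv$. There are constants $\varepsilon_0>0$ and $c$, depending only on $N,v,\mu,\theta$, with the following property. If (H1)--(H3) hold with $\varepsilon\le\varepsilon_0$, there are hermitian operators $Y_C$, with $\|Y_C\|\le c\varepsilon$, such that the hamiltonians
\begin{equation}
H_A=S_A+\sum_{C\subseteq A}\,(V_C^0+Y_C)\label{ham}
\end{equation}
satisfy (a), (b) and (c).

(a) Let $\Pi_\theta$ be the spectral projector of $H_A$ on $(-\infty,\theta]$. The series for $G_A$ converges absolutely, and for fixed $t',t$, in operator norm,
\begin{equation}
G_A(T;t',t)=\Phi_A(t')\,e^{-TH_A}\,\Phi_A(t)^\dagger+O(e^{-\theta T}).\label{main}
\end{equation}
The operators $\Phi_A(t)=\Phi_A(t)\Pi_\theta$ are bounded, and $\|\Lambda^+\Phi_A(0)-\Pi_\theta\|\le c\varepsilon<1$.

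(b) $Y_C$ acts only on the fermions of $C$ and depends only on the kernels internal to $C$. It vanishes if $C$ can be split into two parts which these kernels do not link.

(c) For each $p$, a finite iteration gives hermitian potentials which also have property (b) and differ from the $Y_C$ by at most $(c\varepsilon)^{p+1}$ in norm.}

\medskip
For the kernel (\ref{obe}), with $K^0=0$ and $M\le\min m_i$, any $\theta<M$ can be reached at weak enough coupling. The constant $\varepsilon_0$ does not depend on the fermion masses, so that heavy fermions with many bound states are included.

We fix once and for all
\begin{equation}
\gamma=\frac{\mu-9Nv-\theta}{6N},\quad \kappa=4v+\gamma,\quad \Delta=\mu-2N\kappa,\quad \theta_n=\Delta-n(v+4\gamma),\label{par}
\end{equation}
so that $\theta_N=\theta$. The constants implied in $O(\varepsilon^k)$ depend only on $N,v,\mu,\theta$, unless stated otherwise. The proof has three steps:

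i) Express $G_A$ through a 3D propagator with an energy-dependent potential.

ii) Characterize the hamiltonians which reproduce this propagator below a given energy.

iii) Construct such hamiltonians for all subsystems together.

\subsection{Cutting the graphs.}
Consider a graph in which all times have been fixed. We call a time {\it covered} if it lies in the interval of a kernel, in the interval spanned by a backward line, or in one of the intervals $[-\max t_i,0]$ and $[T,T+\max t_i']$. A fermion line can cross an uncovered time only in the forward direction, by a forward propagator. Hence no kernel lies beyond an uncovered time later than $T$, or beyond an uncovered time earlier than $0$. An uncovered time between $0$ and $T$ is crossed exactly once by each line. There the graph factorizes into a later and an earlier part, since $G_i^0(s+s')=G_i^0(s)G_i^0(s')$ for $s,s'>0$. Conversely, any two such parts can be joined in exactly one way.

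The connected components of the covered set thus divide the graph into an initial piece, a sequence of {\it blocks} and a final piece, with free propagation $e^{-sS}$ between them. It may also happen that there is only one component. In each piece we continue the fermion lines by forward propagators up to the cuts.

Up to a set of times of measure zero, a nonvanishing block without $K^R$ is a single $V_C^0$, because no backward line can be attached to $K^0$. The sum of the blocks of duration $\tau$, with their left end fixed, is therefore of the form
\begin{equation}
-V^0\,\delta(d\tau)-U(d\tau),\qquad V^0=\sum_{C\subseteq A}V_C^0,
\end{equation}
where every term of $U$ contains a $K^R$. Time reflection and (H2) show that $U$ is hermitian.

Let $g(T)$ be the sum of the graphs with $t=t'=0$ and with all kernels inside $(0,T)$. We put $g(0)=1$, and $g(T)=0$ for $T<0$. It is hermitian and is the sum of all sequences of blocks. Summing first over the $V^0$ gives
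\begin{equation}
g=g^0-g^0*U*g,\qquad g^0(T)=e^{-TH^0},\qquad H^0=S+V^0,\label{ren}
\end{equation}
or $\hat g(z)=(H^0+\hat U(z)-z)^{-1}$ for large negative ${\rm Re}\,z$. Thus $\hat U(z)$ is the energy-dependent correction to Salpeter's potential.

Let $\Omega_{t'}(d\sigma)$ be the sum of the final pieces beginning at time $T-\sigma$. By reflection the initial pieces give $\Omega_t^\dagger$, and
\begin{equation}
G=G^{\rm irr}+\Omega_{t'}*g*\Omega_t^\dagger,\label{dec}
\end{equation}
where $G^{\rm irr}$ collects the graphs with one component.

Finally, suppose that $A$ is the union of two disjoint sets $A_1,A_2$ not linked by any kernel. A graph for $A$ is then a pair of graphs, and
\begin{equation}
g_A(T)=g_{A_1}(T)\otimes g_{A_2}(T).\label{tens}
\end{equation}
The potential $\hat U$ is not additive in this situation, since independent interactions can overlap in time.

\subsection{Convergence.}
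Take one component, of length $\sigma$. Let $L$ be the sum of the lengths of its kernels and backward lines, and $L_+$ the sum of the lengths of its forward lines. Let $r$ be the total length of the external intervals which it contains, so that $r=0$ for a block. Since the component is covered, $\sigma\le L+r$. The net displacement in time of each fermion is at most $\sigma$, so its forward lines have a total length at most $\sigma+L$. Hence $L_+\le2NL+Nr$, and by (\ref{par})
\begin{equation}
e^{\Delta\sigma}\ \le\ e^{(\Delta+N\kappa)r}\;e^{\mu L}\;e^{-\kappa L_+}.
\end{equation}
A forward propagator has norm at most $1$, a backward one has norm at most $e^{-2m_i|t|}$, and $2m_i-\mu\ge\kappa$. The norm of the integrand, multiplied by $e^{\Delta\sigma}$, is thus bounded by $e^{(\Delta+N\kappa)r}$ times a factor $e^{\mu\ell}\|K\|$ for each kernel and a factor $e^{-\kappa|t|}$ for each line.

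Consider the blocks with $n$ kernels. One of these kernels begins at the fixed left end, which gives $n$ choices. For each of the others we keep the factor of one incoming line, and we bound the remaining line factors by $1$. Integrating the positions, from the last kernel of the sequence to the first, gives $(2/\kappa)^{n-1}$. We bound the sum over graphs by the sum over sequences. For $\varepsilon\le\gamma/4$ we have $q=2(v+\varepsilon)/\kappa\le\frac12$, and
\begin{equation}
\|U\|_\Delta\le\sum_{n\ge1}n\Big(\frac2\kappa\Big)^{n-1}\big[(v+\varepsilon)^n-v^n\big]\le\varepsilon\sum_{n\ge1}n^2q^{n-1}\le12\,\varepsilon .\label{Ub}
\end{equation}

In the final pieces and in $G^{\rm irr}$ the outgoing times are fixed. We keep one outgoing line for each kernel and integrate in the opposite order. The sum $\sum q^n$ gives
\begin{equation}
\|\Omega_{t'}\|_\Delta\le2e^{(\Delta+N\kappa)r},\qquad \|G^{\rm irr}(T;t',t)\|\le2e^{(\Delta+N\kappa)r}e^{-\Delta T}.\label{Ob}
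\end{equation}
In $\Lambda^+\Omega_0$, the only piece without $K^R$ which contributes is the empty one. Therefore
\begin{equation}
\|\Lambda^+\Omega_0-\delta\|_\Delta\le\sum_{n\ge1}\Big(\frac2\kappa\Big)^{n}\big[(v+\varepsilon)^n-v^n\big]\le\frac{8\varepsilon}\kappa .\label{O0}
\end{equation}
The sequences of $k$ blocks contribute at most $[(v+12\varepsilon)T]^k/k!$ to $g(T)$. All these bounds apply to the integrals of the norms. The series for $G$ is thus absolutely convergent, and the rearrangements of subsection 2.3 are justified.

\section{The energy-independent reduction.}
\subsection{Two conditions on the hamiltonian.}
Let $\bar X$ and $\bar Y$ be bounded and hermitian, where $\bar X$ preserves the domain of $S$ and $[S,\bar X]$ is bounded. We put
\begin{equation}
H=H^0+\bar Y,\qquad W=e^{\bar X},\qquad B=H^0W-WH=[H^0,W]-W\bar Y,
\end{equation}
and denote by $\Pi_\lambda$ the spectral projector of $H$ on $(-\infty,\lambda]$. We define
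\begin{align}
{\cal D}&=B+\int U(d\tau)\,We^{\tau H},\\
{\cal N}&=W^2-\int\!\!\int_0^\tau da\;e^{aH}\,W\,U(d\tau)\,W\,e^{(\tau-a)H}.
\end{align}
We shall only use ${\cal D}$ multiplied on the right, and ${\cal N}$ multiplied on both sides, by bounded functions of $H$ supported in some $(-\infty,\lambda]$ with $\lambda<\Delta$. The integrals then converge. For $0<\lambda<\Delta$ we consider two properties:
\begin{align}
({\rm I}_\lambda)\qquad&{\cal D}\,\Pi_\lambda=0,\qquad \Pi_\lambda\,{\cal N}\,\Pi_\lambda=\Pi_\lambda,\\
({\rm II}_\lambda)\qquad&g(T)=We^{-TH}W+O(e^{-\lambda T}).
\end{align}
For an eigenvector $\psi$ of $H$ with energy $E\le\lambda$, the first one says that $W\psi$ solves the energy-dependent equation and is normalized with the weight $1-\hat U'(E)$. The second one is the property which passes to tensor products. We show that they are equivalent up to a small loss in $\lambda$.

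\medskip
\noindent{\it (II$_\lambda$) implies (I$_{\lambda'}$) for $\lambda'<\lambda$.} Put $\Pi=\Pi_{\lambda'}$ and
\[
f_T(s)=g(T-s)\,W^{-1}e^{TH}\Pi,\qquad s\ge0 .
\]
For $s\le T$ this differs from $We^{sH}\Pi$ by $O(e^{\lambda's}e^{-(\lambda-\lambda')(T-s)})$. Hence $f_T(s)\to We^{sH}\Pi$ as $T\to\infty$, and $f_T(s)=O(e^{\lambda's})$ uniformly in $T$. For $0<b<T$, equation (\ref{ren}) gives
\[
f_T(0)=e^{-bH^0}f_T(b)-\int_0^b ds\,e^{-sH^0}\int U(d\tau)\,f_T(s+\tau).
\]
We let $T\to\infty$ by dominated convergence, and then take the strong derivative at $b=0$. The result is ${\cal D}\Pi=0$.

Next we sort the graphs of $g(2T)$ according to whether the time $T$ lies in a block:
\[
g(2T)=g(T)^2-\int\!\!\int_0^\tau da\;g(T-a)\,U(d\tau)\,g(T-\tau+a).
\]
We multiply on the right by $W^{-1}e^{TH}\Pi$ and on the left by the adjoint. The limit $T\to\infty$ is $\Pi=\Pi{\cal N}\Pi$.

\medskip
\noindent{\it (I$_\lambda$) implies (II$_{\lambda-\gamma}$), provided}
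\begin{equation}
\|W-1\|+\gamma^{-1}\big(\|B\|+2\|U\|_\Delta\|W\|\big)<1 .\label{small}
\end{equation}
Put $\lambda'=\lambda-\gamma$, $\Pi=\Pi_\lambda$, $\Pi'=\Pi_{\lambda'}$ and $Q=1-\Pi$. Let ${\cal M}$ be the measure with Laplace transform
\begin{align}
\hat{\cal M}(z)=W&-\int U(d\tau)\,W\!\int_0^\tau da\,e^{za}e^{(\tau-a)H}\,\Pi\nonumber\\
&+\big(B+\hat U(z)W\big)\int_0^\infty da\,e^{za}e^{-aH}Q .\label{M}
\end{align}
When multiplied by $H-z$, the two integrals in $a$ become $(e^{\tau H}-e^{\tau z})\Pi$ and $Q$. Using ${\cal D}\Pi=0$ we obtain the factorization
\begin{equation}
\big(H^0+\hat U(z)-z\big)\,W=\hat{\cal M}(z)\,(H-z).\label{fact}
\end{equation}
The norm $\|{\cal M}-\delta\|_{\lambda'}$ is at most the left side of (\ref{small}). The Neumann series therefore gives a convolution inverse ${\cal M}^{-1}$ with $\|{\cal M}^{-1}\|_{\lambda'}<\infty$. By (\ref{fact}), $\hat g=W(H-z)^{-1}\hat{\cal M}^{-1}$, so that
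\begin{align}
g(T)&=W\int_{[0,T]}e^{-(T-a)H}\,{\cal M}^{-1}(da)\nonumber\\
&=We^{-TH}\int_{[0,\infty)}e^{aH}\,\Pi'\,{\cal M}^{-1}(da)+O(e^{-\lambda'T}).\label{gT}
\end{align}
Indeed, both $e^{-(T-a)H}(1-\Pi')$ for $a\le T$ and $e^{-(T-a)H}\Pi'$ for $a>T$ have norm at most $e^{-\lambda'(T-a)}$.

To evaluate the last integral, consider $J=\int e^{aH}\Pi'W{\cal M}(da)$. From (\ref{M}) we read $J\Pi=\Pi'{\cal N}\Pi=\Pi'$ and
\[
JQ=\Pi'W^2Q+\int_0^\infty\! da\;e^{aH}\Big[\Pi'WB+\int e^{\tau H}\Pi'W\,U(d\tau)\,W\Big]e^{-aH}Q .
\]
By the adjoint of ${\cal D}\Pi'=0$, the bracket equals $\Pi'(WB-B^\dagger W)=\Pi'[H,W^2]$. The integrand is thus the derivative of $e^{aH}\Pi'W^2e^{-aH}Q$, which decreases as $e^{-\gamma a}$. It follows that $JQ=0$, and $J=\Pi'$. Consequently
\[
\int e^{aH}\Pi'{\cal M}^{-1}(da)=\int\!\!\int e^{(a+a')H}\,\Pi'W\,{\cal M}(da')\,{\cal M}^{-1}(da)=\Pi'W .
\]
Inserting this in (\ref{gT}) proves (II$_{\lambda'}$). No gap in the spectrum has been used.

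\subsection{Solving the two conditions.}
Let $A$ contain $n$ fermions. We use for $X$ the norm $\|X\|_S=\|X\|+\|[S,X]\|$, which is complete and submultiplicative. Suppose that hermitian operators $X',Y'$ are given, with $\|X'\|_S+\|Y'\|=O(\varepsilon)$. They will be the contributions of the proper subsystems. We look for
\begin{equation}
\bar X=X'+X,\qquad \bar Y=Y'+Y
\end{equation}
satisfying (I$_{\theta_n+\gamma}$). We also want $X$ and $Y$ to vanish whenever $X',Y'$ already solve the problem up to a slightly higher energy.

Choose real smooth functions $\chi,\tilde\chi$ of compact support, depending only on $n$ and on the parameters (\ref{par}). We take $\chi=1$ on $[-v-\gamma,\theta_n+\gamma]$, $\tilde\chi=1$ on the support of $\chi$, and $\tilde\chi=0$ above $\theta_n+2\gamma$. With
\[
\eta=\chi(H),\qquad\tilde\eta=\tilde\chi(H),\qquad F=(Y+W{\cal D})\,\eta,
\]
our equations are
\begin{align}
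X&=\tilde\eta\,\big[X-\tfrac12({\cal N}-1)\big]\,\tilde\eta,\label{eqX}\\
Y&=F+F^\dagger-\tfrac12\,(\eta F+F^\dagger\eta).\label{eqY}
\end{align}
Both right-hand sides are hermitian.

\medskip
\noindent{\it There is a unique small solution.} Let $f(x)=\int e^{isx}\tilde f(s)\,ds$. For two self-adjoint operators with a bounded difference, Duhamel's formula gives
\begin{equation}
\|f(H_1)-f(H_2)\|\le\|H_1-H_2\|\int|s\tilde f(s)|\,ds .\label{lip}
\end{equation}
For functions supported in a fixed interval, the integral is bounded by a constant times the $C^3$ norm of $f$. We apply this to $x^ke^{\tau x}\chi(x)$ and $x^ke^{\tau x}\tilde\chi(x)$, $k=0,1$. The Lipschitz constants are $O\big((1+\tau)^3e^{(\theta_n+2\gamma)\tau}\big)$, and $\theta_n+2\gamma<\Delta$. By (\ref{Ub}), all terms of (\ref{eqX}) and (\ref{eqY}) which contain $U$ are therefore $O(\varepsilon)$ and have Lipschitz constants $O(\varepsilon)$. For (\ref{eqX}) these estimates hold also in $\|\cdot\|_S$, because each term begins and ends with such a function of $H$, and
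\begin{equation}
Sf(H)=Hf(H)-(V^0+\bar Y)f(H).\label{Sf}
\end{equation}

The terms without $U$, in the bracket of (\ref{eqX}) and in $Y+W{\cal D}$, are respectively
\begin{equation}
-X'-\tfrac12\big(e^{2\bar X}-1-2\bar X\big),\qquad -Y'+(1-W^2)\bar Y+W[H^0,W].
\end{equation}
Consider the hermitian pairs with $\|X\|_S\le a\varepsilon$ and $\|Y\|\le b\varepsilon$. On this set:

-- The right side of (\ref{eqX}) has norm at most $c_1\varepsilon+O(\varepsilon^2)$. Its Lipschitz constants in $X$ and in $Y$ are $O(\varepsilon)$.

-- The right side of (\ref{eqY}) has norm at most $c_2(1+a)\varepsilon+O(\varepsilon^2)$. Its Lipschitz constant is $O(1)$ in $X$, because of $[H^0,W]$, and $O(\varepsilon)$ in $Y$.

\noindent The constants $c_1,c_2$ do not depend on $a,b$. We take $a=2c_1$, $b=2c_2(1+a)$, and then $\varepsilon$ small. One iteration consists in computing a new $X$ from (\ref{eqX}), and then a new $Y$ from (\ref{eqY}) with this new $X$. It maps the set into itself and is a contraction of ratio $O(\varepsilon)$. Its fixed point is the unique solution in the set.

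\medskip
\noindent{\it The solution satisfies (I$_{\theta_n+\gamma}$).} Multiplying (\ref{eqX}) by $\eta$ on both sides gives
\begin{equation}
\eta\,{\cal N}\,\eta=\eta^2 .\label{n1}
\end{equation}
The commutator of $H$ with the integrand of ${\cal N}$ is the derivative of this integrand with respect to $a$. Together with $WB-B^\dagger W=[H,W^2]$, this gives the identity
\begin{equation}
\eta W{\cal D}\eta-(\eta W{\cal D}\eta)^\dagger=[H,\eta{\cal N}\eta].
\end{equation}
Its right side vanishes by (\ref{n1}), so that $\eta F=F^\dagger\eta$. Put $\Pi=\Pi_{\theta_n+\gamma}$. For small $\varepsilon$ we have $H\ge-v-\gamma$, hence $\eta\Pi=\Pi$ and $F^\dagger\Pi=F^\dagger\eta\Pi=\eta F\Pi$. Equation (\ref{eqY}) multiplied by $\Pi$ reduces to $Y\Pi=F\Pi$, which means $W{\cal D}\Pi=0$. The normalization condition follows from (\ref{n1}).

\medskip
\noindent{\it If $X',Y'$ already satisfy (I$_{\theta_n+2\gamma}$), the solution is $X=Y=0$.} In this case both right-hand sides vanish at $X=Y=0$, and we use uniqueness.

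\subsection{One 3D equation.}
We now construct operators $X_A,Y_A$ by induction on $n=|A|$. They will be $O(\varepsilon)$, will depend only on the kernels internal to $A$, and will vanish if these kernels do not connect $A$. Moreover, the hamiltonian (\ref{ham}) and
\begin{equation}
W_A=\exp\sum_{C\subseteq A}X_C
\end{equation}
will satisfy (II$_{\theta_n}$). For one fermion we take $X_A=Y_A=0$.

For $n\ge2$, let $X'$ and $Y'$ be the sums of the $X_C$ and $Y_C$ over the proper subsets of $A$. They obey the required bounds, since $[S_A,X_C]=[S_C,X_C]$. We define $X_A,Y_A$ as the solution of (\ref{eqX}), (\ref{eqY}). Then (I$_{\theta_n+\gamma}$) holds. So does (\ref{small}) for small $\varepsilon$, and (II$_{\theta_n}$) follows.

Suppose now that no kernel links the two parts $A_1,A_2$ of $A$. By the induction hypothesis, $X_C$ and $Y_C$ vanish for the proper subsets which meet both parts. Hence
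\[
H^0+Y'=H_{A_1}+H_{A_2},\qquad e^{X'}=W_{A_1}\otimes W_{A_2}.
\]
Each factor of (\ref{tens}) satisfies (II$_{\theta_{n-1}}$), with a main term which is $O(e^{(v+\gamma)T})$. Multiplying the two expansions shows that $X',Y'$ alone satisfy (II$_\lambda$) with
\[
\lambda=\theta_{n-1}-v-\gamma=\theta_n+3\gamma .
\]
They therefore satisfy (I$_{\theta_n+2\gamma}$), and $X_A=Y_A=0$. This completes the induction and proves part (b) of the theorem. The 3D equation is
\begin{equation}
P_0\,\psi=\Big[\sum_iE_i+\sum_{i<j}(V^0_{ij}+Y_{ij})+\sum_{i<j<k}(V^0_{ijk}+Y_{ijk})+\cdots\Big]\psi ,\label{3D}
\end{equation}
where the sum stops at the $N$-body term.

To return to the 4D Green function, we note that
\[
g(s)=We^{-sH}\Pi_\theta W+O(e^{-\theta s})
\]
for all real $s$. For $s\ge0$ this follows from (II$_\theta$). For $s<0$ it holds because $g(s)=0$ and $\|e^{-sH}\Pi_\theta\|\le e^{-\theta s}$. Inserting it in (\ref{dec}) and using (\ref{Ob}), we get (\ref{main}) with
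\begin{equation}
\Phi(t)=\int\Omega_t(d\sigma)\,We^{\sigma H}\,\Pi_\theta .\label{Phi}
\end{equation}
The bound on $\Lambda^+\Phi(0)-\Pi_\theta$ follows from (\ref{O0}). This proves part (a).

The meaning of (\ref{main}) for the spectrum is that
\begin{equation}
\hat G(z;t',t)-\Phi(t')\,(H-z)^{-1}\,\Phi(t)^\dagger\label{res}
\end{equation}
is analytic for ${\rm Re}\,z<\theta$. Since $\Lambda^+\Phi(0)$ has a bounded left inverse on the range of $\Pi_\theta$, the singularities of $\hat G$ in this half plane are exactly the spectrum of $H$. At an isolated eigenvalue, with orthonormal eigenvectors $\psi_k$, the residue is $-\sum_k|\Phi(t')\psi_k\rangle\langle\Phi(t)\psi_k|$. The $\Phi(t)\psi_k$ are thus the normalized Bethe-Salpeter amplitudes, and they are linearly independent. No bound state is lost or added, and the multiplicities agree. In particular, this half plane contains no complex pole, no multiple pole, no state of negative norm and no state whose amplitude vanishes at equal times.

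\subsection{Approximations of finite order.}
Let us keep in $U$ the blocks with at most $p$ kernels $K^R$. Applying (\ref{Ub}) to $K^R$ rescaled to the size $\gamma/4$ shows that the blocks with exactly $j$ such kernels have total norm at most $3\gamma(4\varepsilon/\gamma)^j$. The neglected part is therefore at most $(c\varepsilon)^{p+1}$.

For each subset, in order of increasing size, we perform $p$ iterations starting from $X=Y=0$. The iteration contracts with ratio $O(\varepsilon)$, and by the estimates of subsection 3.2 it has Lipschitz constants $O(1)$ in the data $X',Y',U$. After at most $N$ levels, the results $Y_C^{(p)}(K)$ are hermitian and lie within $(c\varepsilon)^{p+1}$ of $Y_C$, with a larger $c$.

Exact separability is restored by taking connected parts. For a partition $\alpha$ of $C$ into $|\alpha|$ clusters, let $K^\alpha$ be obtained by removing the kernels which link different clusters. We put
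\begin{equation}
\tilde Y_C^{(p)}(K)=\sum_\alpha(-1)^{|\alpha|-1}\,(|\alpha|-1)!\;Y_C^{(p)}(K^\alpha).\label{mob}
\end{equation}
The coefficients are the M\"obius function of the lattice of partitions. By Weisner's theorem \cite{Ro}, if $|\alpha'|\ge2$, their sum over all $\alpha$ having a given common refinement with $\alpha'$ is zero. When $K=K^{\alpha'}$, the kernels $K^\alpha$ depend only on this refinement, so that (\ref{mob}) vanishes. In general, the terms with $|\alpha|\ge2$ approximate $Y_C(K^\alpha)=0$, and only enlarge the constant $c$. This proves part (c).

The spectra of two self-adjoint operators lie within the norm of their difference from each other. The error on every level and every threshold is therefore at most $(c\varepsilon)^{p+1}$, however close they are to each other.

As an illustration, take two fermions with $K^0=0$. Between free states of energies $e',e$ below $\theta$, equation (\ref{eqY}) gives at first order the matrix element of $\frac12[\hat U(e')+\hat U(e)]$, since $[S,X]$ is antihermitian. This is the familiar symmetrized potential of \cite{Ok}.

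\subsection{First-order energy shift.}
Let $E^0<\theta$ be a simple isolated eigenvalue of $H^0$, with normalized eigenvector $\psi^0$. For small $\varepsilon$, $H$ has an eigenvalue $E=E^0+O(\varepsilon)$ with eigenvector $\psi=\psi^0+O(\varepsilon)$, where the constants now depend on the distance to the other levels. The equation ${\cal D}\psi=0$ reads $(H^0+\hat U(E)-E)W\psi=0$. Its scalar product with $\psi^0$ gives
\begin{equation}
E-E^0=\langle\psi^0|\hat U^{(1)}(E^0)|\psi^0\rangle+O(\varepsilon^2),\label{shift}
\end{equation}
where $U^{(1)}$ is the sum of the blocks with one $K^R$ and any number of $K^0$. This term linear in $K^R$ is the quantity studied for three fermions in \cite{B1}.

We compute it when $K^0$ consists of pair potentials and $K^R$ is the difference between (\ref{obe}) and $K^0$. The subtracted $K^0$ gives $-V^0$. In the other blocks a boson leaves fermion $i$ at time $0$ and reaches fermion $j$ at time $\tau>0$. There are no backward lines, since each would have to end on a $K^0$. Instantaneous interactions can occur during the flight. They form a graph if and only if the orders along the fermion lines contain no cycle. Such a cycle would be a chain of instantaneous interactions, at increasing times, each sharing a fermion with the next, and leading from $i$ to $j$.

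Let $I$ be the set of fermions reached by such chains from $i$ at a given time. It starts as $\{i\}$ and must never contain $j$. As long as $I$ does not change, the evolution is governed by $H_I^0+H^0_{I^c}$, where $I^c$ is the complement of $I$. A fermion $l$ joins $I$ through the potential $V_{I,l}=\sum_{k\in I}V^0_{kl}$. With $R_I=(H^0_I+H^0_{I^c}-w)^{-1}$, the Laplace transform of the propagation during the flight is the finite sum
\begin{equation}
{\cal R}_{ij}(w)=\sum_{r\ge1}\ \sum_{l_2,\dots,l_r}(-1)^{r-1}\,R_{I_r}V_{I_{r-1},l_r}R_{I_{r-1}}\cdots V_{I_1,l_2}R_{I_1}.\label{chain}
\end{equation}
Here $I_s=\{i,l_2,\dots,l_s\}$, and the $l_s$ are distinct and different from $i$ and $j$. Writing $J_i^b=\Lambda_i^+\Gamma_i^b\,e^{i\vec k\cdot\vec x_i}\Lambda_i^+$, we obtain
\begin{equation}
\hat U^{(1)}(z)=-V^0+\sum_{i\ne j}\sum_b\varsigma_b\!\int\!\frac{d^3k}{(2\pi)^3}\,
J_j^b\left[\frac{{\cal R}_{ij}(z-\omega)}{2\omega}-\frac{{\cal R}_{ij}(z-\omega')}{2\omega'}\right]J_i^{b\dagger}.\label{U1}
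\end{equation}
For two fermions ${\cal R}_{12}=(S-w)^{-1}$. For three fermions the two terms of (\ref{chain}) combine into
\begin{equation}
{\cal R}_{12}(w)=\frac1{S+V^0_{13}-w}\;(S-w)\;\frac1{S+V^0_{23}-w}\,.
\end{equation}
No integral over a relative energy remains. The singularities of the kernel are included together with the poles of the propagators.

The first order in $K^R$ need not contain the whole leading effect of retardation. Consider two infinitely heavy fermions at fixed positions, for which $S=0$, there are no backward lines, and $K_{12}(\tau)=k(\tau)$ is a real even function. We first take $K^0=0$, so that $E=\hat U(E)$. Two rungs $\tau,\tau'$ form a block only if $\tau\tau'>0$, and their relative position then ranges over a length $\min(|\tau|,|\tau'|)$. For all signs this length is $\frac12(|\tau|+|\tau'|-|\tau-\tau'|)$. With $V=\int k$, the one-rung blocks give $V+E\int|\tau|k+O(\varepsilon^3)$, and the sum is
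\begin{equation}
E=V+\tfrac12\int\!\!\int k(\tau)\,|\tau-\tau'|\,k(\tau')\,d\tau\,d\tau'+O(\varepsilon^3).\label{stat}
\end{equation}
This can be checked independently. In this limit the Bethe-Salpeter equation is $(-\partial_\tau^2+k)\varphi=-\frac14E^2\varphi$, and for $V<0$ equation (\ref{stat}) is the known weak-coupling expansion of its ground state \cite{Si}.

For $k=\frac12V\omega e^{-\omega|\tau|}$, equation (\ref{stat}) gives $E-V\simeq3V^2/4\omega$. The first-order shift around $V^0=V$ is instead $V^2/(\omega-V)$, which is too large by a factor $4/3$ at weak coupling. The approximation $p=2$ of subsection 3.4 has the correct coefficient. The same example shows that some restriction on the coupling is needed in the theorem: a strong attraction produces odd solutions $\varphi$, which vanish at equal times.

\subsection{Cluster separability and scattering.}
Part (b) of the theorem concerns interactions which are switched off. We now separate the clusters in space. For a partition $\alpha$, let $\rho_\alpha$ be the smallest distance between fermions of different clusters. A bounded sequence of states $\psi_n$ is called {\it $\alpha$-separating} if $\|1_{\rho_\alpha<R}\,\psi_n\|\to0$ for every $R$. We write $O\sim O'$ if both operators preserve the class of $\alpha$-separating sequences and $\|(O-O')\psi_n\|\to0$ on this class. We add the hypothesis

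\medskip
\noindent(H4) For every subsystem and every partition $\alpha$ of it, each $V_C^0$ and each $K_C^R(u)$ is $\sim$ to its counterpart in $K^\alpha$.

\medskip
\noindent It holds for local kernels which vanish at large distances, such as (\ref{obe}).

The relation $\sim$ is preserved by sums, products and norm limits. By dominated convergence it is also preserved by integrals whose norms are integrable. A bounded uniformly continuous function of the momenta is a norm limit of convolutions of finite range, and is therefore $\sim$ to itself. This applies to $\Lambda_i^\pm$, $G_i^0(t)$ and $e^{isS}$.

If $V^0+\bar Y$ is $\sim$ to its counterpart for $K^\alpha$, so is $e^{isH}$ by the Dyson series, and so are the functions $f(H)$ of (\ref{lip}). The commutators with $S$ which occur in the iteration are expressed by such operations, through (\ref{Sf}) and the exponential series. By induction, each iterate computed with $K$ is $\sim$ to the same iterate computed with $K^\alpha$. Passing to the limit, $X_C(K)\sim X_C(K^\alpha)$ and $Y_C(K)\sim Y_C(K^\alpha)$. If $\alpha$ splits $C$, then $Y_C(K^\alpha)=0$, and therefore
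\begin{equation}
\lim_{R\to\infty}\|\,Y_C\,1_{\rho_\alpha>R}\,\|=0 .
\end{equation}
Each potential thus vanishes when its fermions are divided into distant groups.

For scattering we introduce
\begin{equation}
Z=W+\int(\Lambda^+\Omega_0-\delta)(d\sigma)\,We^{\sigma H}\chi(H)=1+O(\varepsilon).
\end{equation}
Since $Z\Pi_\theta=\Lambda^+\Phi(0)$, this operator turns a solution of (\ref{3D}) into its equal-time positive-energy amplitude. Let $H^\alpha=\sum_{A\in\alpha}H_A$ and $Z^\alpha$ be the operators built with $K^\alpha$. The preceding argument gives $Z^\dagger\sim Z^{\alpha\dagger}$, and the Neumann series gives the same for the inverses.

On a product state with energies below some $\theta'<\theta$, $Z^\alpha$ gives the product of the amplitudes of the clusters. Indeed, by dominated convergence as in subsection 3.1, each $Z_A$ is the limit of $(\Lambda^+\Omega_0*g)(T)\,W^{-1}e^{TH}$ on states with energies below any $\lambda'<\theta_{|A|}$. This covers the states of the clusters, whose energies are at most $\theta'+v+\gamma$. The operator $(\Lambda^+\Omega_0*g)(T)$ is the sum of the equal-time graphs with all kernels later than $0$, and it factorizes like (\ref{tens}).

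Let $\phi$ be a real smooth function of compact support in $(-\infty,\theta)$. The real-time, equal-time Green function, restricted to these energies, is given by the discontinuity of $\hat G$. By (\ref{res}) and Stone's formula it is
\begin{align}
{\cal G}(s)&=\int\frac{dE}{2i\pi}\,\phi(E)\,e^{-isE}\,\Lambda^+\big[\hat G(E+i0;0,0)-\hat G(E-i0;0,0)\big]\Lambda^+\nonumber\\
&=Z\,\phi(H)\,e^{-isH}Z^\dagger .
\end{align}
An incoming channel state is a solution $\psi_\alpha(s)=e^{-isH^\alpha}\psi_\alpha$, with $\phi(H^\alpha)\psi_\alpha=\psi_\alpha$, which is $\alpha$-separating as $s\to-\infty$. It describes, for instance, wave packets of bound clusters with different velocities. An outgoing state $\psi_{\alpha'}(s')$ is defined in the same way for $s'\to+\infty$. The source which creates exactly $\psi_\alpha(s)$ when the clusters do not interact is
\[
j_\alpha(s)=(Z^{\alpha\dagger})^{-1}\psi_\alpha(s).
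\]
The Bethe-Salpeter scattering amplitude is the limit of the Green function between these sources. The relations $\sim$ show that $\phi(H)Z^\dagger j_\alpha(s)-\psi_\alpha(s)$ and $Z^\dagger j_{\alpha'}(s')-\psi_{\alpha'}(s')$ tend to zero in norm. Hence, for $s\to-\infty$ and $s'\to+\infty$,
\begin{equation}
\langle j_{\alpha'}(s')|\,{\cal G}(s'-s)\,|j_\alpha(s)\rangle-\langle\psi_{\alpha'}(s')|\,e^{-i(s'-s)H}\,|\psi_\alpha(s)\rangle\ \longrightarrow\ 0 .
\end{equation}
The limit of the second term is the $S$-matrix element of the 3D equation. If either amplitude exists, so does the other, and they are equal. This covers elastic scattering, rearrangement and break-up. The existence of the limits requires a rate of decrease of the kernels in space, and we have not studied it.

\section{Conclusions}
Under the hypotheses (H1)--(H3) and at small $\varepsilon$, the $N$-fermion Bethe-Salpeter equation is exactly equivalent, below the energy $\theta$, to the single equation (\ref{3D}). Its potentials are hermitian and independent of the energy. Each of them is fixed by the subsystem on which it acts, and is then used unchanged in the larger ones. The three formal expansions of \cite{B1} are replaced by a convergent sum of blocks and a contracting iteration, and the cluster limits are exact for any admissible starting kernel. With (H4), the potentials also vanish between distant clusters and the scattering amplitudes are preserved.

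The potentials are not unique, since they depend on $\chi$ and $\tilde\chi$, and the spectrum of $H$ above $\theta$ is not claimed to be physical. We have worked in a fixed frame and have not constructed boost generators. We have not evaluated $\varepsilon_0$ numerically. Unregularized point interactions, confining potentials and massless photons lie outside our hypotheses. For photons the inelastic threshold touches the elastic one, and a different statement would be needed for the continuum.

\end{document}
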